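\documentclass{amsart}

\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dH}{\,d\mathcal{H}^{N-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}_\varepsilon}

\title{The optimal lower bound for the boundary torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the boundary torsional rigidity $T(\Omega;\delta)$ of Brasco, Gonz\'alez and Ispizua. In every dimension and for every $\delta>0$, we compute its infimum among all bounded Lipschitz sets with given volume and perimeter, with no assumption of convexity or on the topology. A Saint-Venant--type inequality follows: balls are the only minimizers at fixed volume. This inequality is stable, with the optimal exponent and a constant depending on the dimension only. At fixed perimeter, the ball of radius $R$ is a minimizer if and only if $\delta R$ does not exceed an explicit dimensional threshold, beyond which no minimizer exists.
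\end{abstract}

\maketitle
\begin{center}
\begin{minipage}{10cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Background}
In this paper we determine the best lower bound, in terms of volume and perimeter, for the norm of the trace operator from $W^{1,2}(\Omega)$ to $L^1(\partial\Omega)$. Throughout, $N\ge2$ and a \emph{Lipschitz set} is a non-empty open bounded subset of $\R^N$ with Lipschitz boundary, possibly disconnected. Its perimeter is $P(\Omega)=\mathcal H^{N-1}(\partial\Omega)$.

Two classical facts on the usual torsional rigidity serve as models. The first is the Saint-Venant inequality, which singles out the ball as the extremal set of given volume, see \cite{PS}. The second is the estimate in terms of volume and perimeter produced by the \emph{method of interior parallels} of Makai \cite{Mak}, P\'olya \cite{Po} and Payne and Weinberger \cite{PW}. The first holds for all sets, while the second needs convexity or, in the plane, a restriction on the topology.

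\subsection{The boundary torsional rigidity}
For a Lipschitz set $\Omega$ and $\delta>0$, Brasco, Gonz\'alez and Ispizua \cite{BGI} introduced the quantity
\[
T(\Omega;\delta)=\sup_{\varphi\in W^{1,2}(\Omega)\setminus\{0\}}\frac{\displaystyle\left(\int_{\partial\Omega}\varphi\dH\right)^2}{\displaystyle\int_\Omega|\nabla\varphi|^2\,dx+\delta^2\int_\Omega\varphi^2\,dx}.
\]
It equals the boundary integral of the solution of $-\Delta u+\delta^2u=0$ with unit normal derivative. Constant test functions give $T(\Omega;\delta)\ge P(\Omega)^2/(\delta^2|\Omega|)$. The two main lower bounds of \cite{BGI} concern special classes of sets. If $\Omega\subset\R^2$ is simply connected and of class $C^{1,\alpha}$, then by \cite[Theorem 5.4]{BGI}
\begin{equation}\label{old-plane}
T(\Omega;\delta)\ge\left(\frac{P(\Omega)}{2\pi}\right)^2\frac{T(B_{\dot{\mathcal R}_\Omega};\delta)}{\dot{\mathcal R}_\Omega^2},
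\end{equation}
where $\dot{\mathcal R}_\Omega$ is a length defined through conformal maps (see Remark \ref{rem:compare}). If $\Omega\subset\R^N$ is convex with inradius $r_\Omega$, then by \cite[Theorem 5.6]{BGI}
\begin{equation}\label{old-convex}
T(\Omega;\delta)>\frac{P(\Omega)}{\delta\tanh(\delta\,r_\Omega)}.
\end{equation}
Later, Cito \cite{Ci} proved that the ball minimizes $T(\,\cdot\,;\delta)$ among \emph{convex} sets of given perimeter, with a stability estimate in that class. His results cover the embeddings of $W^{1,p}(\Omega)$ into $L^q(\partial\Omega)$ with $1\le q\le p$, and also the trace on the outer boundary of a convex set with a hole.

A related quantity is the first Robin eigenvalue with negative parameter, which corresponds to the trace in $L^2(\partial\Omega)$. At fixed volume the ball is \emph{not} always extremal for it, as shown by Freitas and Krej\v{c}i\v{r}\'ik \cite{FK}. At fixed perimeter it always is. This was proved in \cite{AFK} in the plane, in \cite{BFNT} for convex sets, and very recently for all Lipschitz sets by Zhao \cite{Zh} and by Bucur, Dai, Ferone, Freitas, Laugesen, Lotoreichik, Nitsch, Trombetti and Zhao \cite{BDF}. H\"older's inequality goes the wrong way to turn these results into lower bounds on $T$. In fact, we will see that for $T$ the roles of the two constraints are exchanged.

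\subsection{Main results: optimal geometric estimates}
For $\rho\ge0$, let $h_\rho$ be the function equal to $1$ on $[0,\rho]$ which solves
\begin{equation}\label{ode}
h_\rho''+\frac{N-1}{r}\,h_\rho'=h_\rho\quad\mbox{ for } r>\rho,\qquad h_\rho(\rho)=1,\quad h_\rho'(\rho)=0.
\end{equation}
We write $h=h_0$, so that $h(r)=\Gamma(N/2)\,(2/r)^{N/2-1}I_{N/2-1}(r)$ in terms of modified Bessel functions.

Our main result is Theorem \ref{thm:main}. For every $\delta>0$, $R>0$ and $S\ge P(B_R)$, it gives
\begin{equation}\label{intro-main}
\inf\Big\{T(\Omega;\delta)\,:\,\Omega\mbox{ Lipschitz},\ |\Omega|=|B_R|,\ P(\Omega)=S\Big\}=\frac{P(B_R)\,h_\rho(\delta R)+S-P(B_R)}{\delta\,h_\rho'(\delta R)},
\end{equation}
where $\rho\in[0,\delta R)$ is the only solution of $|B_\rho|=\delta^{N-1}\,(S-P(B_R))\,h'_\rho(\delta R)$. The infimum is attained only when $S=P(B_R)$. For larger $S$, it is approached by balls in which the extra perimeter is carried by a cloud of tiny holes, spread over a central core.

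We draw three consequences.
\begin{itemize}
\item \emph{Fixed volume.} If $\Omega^*$ is a ball with $|\Omega^*|=|\Omega|$, then
\[
T(\Omega;\delta)\ge\big(1+c_N\,\mathcal A(\Omega)^2\big)\,T(\Omega^*;\delta)
\]
for every Lipschitz set and every $\delta>0$. Here $\mathcal A$ is the Fraenkel asymmetry, $c_N>0$ depends only on $N$, and the exponent $2$ is optimal (Corollary \ref{cor:SV} and Theorem \ref{thm:stab}).
\item \emph{Fixed perimeter.} The ball $B_R$ is a minimizer among all Lipschitz sets if and only if $\delta R\le\Lambda_N$, where $\Lambda_N$ is the only zero of an explicit function (Theorem \ref{thm:per}). For $T$, this is the exact range in which convexity can be dropped from the isoperimetric inequality of \cite{Ci}.
\item \emph{Planar and convex sets.} Both \eqref{old-plane} and \eqref{old-convex} are improved (Proposition \ref{prop:special} and Remark \ref{rem:compare}).
\end{itemize}
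The upper bounds of \cite{BGI} are not discussed here.

\subsection{Comments on the proofs}
From \cite{Zh,BDF} we take the idea of using interior parallels on a \emph{hull} of $\Omega$, that is, a set $E\supset\Omega$ of least perimeter. The estimate on the parallel sets of $E$ (Proposition \ref{prop:parallel}) is also due to them.

When a test function $\varphi$ is restricted from $E$ to $\Omega$, the boundary term produces an error on $E\setminus\Omega$. In the Robin problem this error is quadratic in $\varphi$ and is absorbed by the energy. In our problem it is $2|\nabla\varphi|$, and it cannot be absorbed where $\varphi$ is small, for instance at the bottom of a deep dent.

The new step is to pass from the hull to $\Omega$ through the minimizers of $P(\,\cdot\,)+\kappa\,|\cdot|$ among the sets containing $\Omega$, with $\kappa$ running from $0$ to $+\infty$. Nested families of this kind are classical, see for example \cite{BGT}. At each stage we raise the test function near the new boundary by means of an explicit barrier. We then show, by completing a square as in the theory of phase transitions \cite{Mo}, that almost nothing is lost (Lemma \ref{lem:step}).

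For the optimality in \eqref{intro-main}, we use the fact that a flux through many small holes acts as a source in the bulk. This effect was exploited for the Steklov problem in \cite{GHL}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects the facts we need on outward minimizing sets. Section \ref{sec:3} contains the comparison between a set and its hull. In Section \ref{sec:4} we solve the relevant radial problems, and in Section \ref{sec:5} we prove the geometric estimates. The Appendix contains a proof of Proposition \ref{prop:parallel}.

\section{Preliminaries}\label{sec:2}

\subsection{Notation}
We write $B_r(x)$ for the open ball with center $x$ and radius $r$, $B_r=B_r(0)$ and $\omega_N=|B_1|$. From \cite[Section 2]{BGI} we recall that
\begin{equation}\label{free}
T(\Omega;\delta)=\max_{\varphi\in W^{1,2}(\Omega)}\left\{2\int_{\partial\Omega}\varphi\dH-\int_\Omega\big(|\nabla\varphi|^2+\delta^2\varphi^2\big)\,dx\right\}
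\end{equation}
and
\begin{equation}\label{scaling}
T(t\,\Omega;\delta)=t^N\,T(\Omega;t\,\delta),\qquad\mbox{ for } t>0.
\end{equation}
Because of \eqref{scaling}, \emph{all proofs are written for $\delta=1$}, and we set $T(\Omega)=T(\Omega;1)$.

Let $\mathcal F$ be the class of bounded sets of finite perimeter, with inclusions understood up to null sets. The reduced boundary of $G\in\mathcal F$ is $\partial^*G$. We refer to \cite{AFP,Mag} for compactness, lower semicontinuity, the Coarea Formula and the inequality
\begin{equation}\label{submod}
P(F\cap G)+P(F\cup G)\le P(F)+P(G).
\end{equation}
We also use that intersecting with a convex set does not increase the perimeter.

Let $\mathcal L$ be the class of bounded non-negative Lipschitz functions on $\R^N$. For $\psi\in\mathcal L$ and $G\in\mathcal F$, the Coarea Formula applied to $\psi\,1_G$ reads
\begin{equation}\label{coarea}
\int_G|\nabla\psi|\,dx+\int_{\partial^*G}\psi\dH=\int_0^\infty P(G\cap\{\psi>t\})\,dt.
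\end{equation}
For an open bounded set $F$, we put
\[
d_F(x)=\mathrm{dist}(x,\R^N\setminus F),\qquad r_F=\max d_F,\qquad F_t=\{d_F>t\}.
\]
Recall that $|\nabla d_F|=1$ almost everywhere in $F$. In particular, $|\{d_F=t\}|=0$ for $t>0$.

\subsection{Outward minimizing sets}
For $\kappa\ge0$, we set $P_\kappa(G)=P(G)+\kappa\,|G|$.

\begin{defn}
We denote by $\mathcal M_\kappa$ the class of those $F\in\mathcal F$ such that $P_\kappa(F)\le P_\kappa(G)$ whenever $F\subset G\in\mathcal F$. For a Lipschitz set $\Omega$, we define $\widehat P(\Omega)$ and $\widehat R_\Omega$ by
\[
\widehat P(\Omega)=P\big(B_{\widehat R_\Omega}\big)=\min\big\{P(G)\,:\,\Omega\subset G\in\mathcal F\big\}.
\]
Any minimizer is called a \emph{hull} of $\Omega$.
\end{defn}

We refer to \cite{HI,FM} for the theory of hulls. For every $\kappa\ge0$, the functional $P_\kappa$ has a minimizer among the sets containing $\Omega$, lying in any given ball which contains $\Omega$. Indeed, one intersects a minimizing sequence with this ball and uses compactness. Every such minimizer belongs to $\mathcal M_\kappa$. The isoperimetric theorem, applied to a hull, gives
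\begin{equation}\label{iso}
|\Omega|\le\big|B_{\widehat R_\Omega}\big|,\qquad\mbox{ with equality only if $\Omega$ is a ball.}
\end{equation}
Here we also used that a Lipschitz set is the interior of its closure. Finally, by \eqref{submod}, a set $F\in\mathcal F$ is in $\mathcal M_\kappa$ if and only if
\begin{equation}\label{cut}
P_\kappa(F\cap G)\le P_\kappa(G),\qquad\mbox{ for every } G\in\mathcal F.
\end{equation}

The next lemma is known for $\kappa=0$, see \cite{FM} and \cite[Lemma 2.1]{Zh}. The proof for $\kappa>0$ is the same.

\begin{lem}\label{lem:open}
Let $F\in\mathcal M_\kappa$, identified with the set of its points of density $1$. Then $F$ is open and $F_t\in\mathcal M_\kappa$ for every $t>0$.
\end{lem}

\begin{proof}
Let $x$ be such that $\mu(r)=|B_r(x)\setminus F|>0$ for every $r>0$. Comparing $F$ with $F\cup B_r(x)$, we get $P(F;B_r(x))\le\mu'(r)+\kappa\,\mu(r)$ for a.\,e. $r$. Hence
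\[
N\omega_N^{1/N}\mu(r)^{1-1/N}\le P(B_r(x)\setminus F)\le2\mu'(r)+\kappa\,r\,\omega_N^{1/N}\mu(r)^{1-1/N}.
\]
An integration gives $\mu(r)\ge4^{-N}\omega_Nr^N$ as long as $\kappa\,r\le N/2$, so $x\notin F$. Therefore $x\in F$ if and only if $|B_r(x)\setminus F|=0$ for some $r>0$. Thus $F$ is open, and $|B_t(x)\setminus F|=0$ implies $d_F(x)\ge t$.

Property \eqref{cut} is preserved by translations and by finite intersections. By lower semicontinuity, it is also preserved by countable intersections. So
\[
Z=\bigcap_{y\in B_t\cap\mathbb Q^N}(F-y)
\]
belongs to $\mathcal M_\kappa$, and clearly $Z\supset F_t$. By continuity of translations in $L^1$, we have $|(Z+y)\setminus F|=0$ for every $y\in B_t$. Fubini's Theorem gives $|B_t(x)\setminus F|=0$ for a.\,e. $x\in Z$. Hence $Z=F_t$ up to a null set.
\end{proof}

Sets in $\mathcal M_\kappa$ will always be identified with this open representative. The following result is \cite[Proposition 2.4]{Zh} and \cite[Proposition 2.7]{BDF}. Since these are recent preprints, we derive it from published results in the Appendix.

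\begin{prop}\label{prop:parallel}
Let $F\in\mathcal M_0$ and $R>0$ be such that $P(F)=P(B_R)$. Then $r_F\le R$ and $P(F_t)\le P(B_{R-t})$ for $0<t<r_F$.
\end{prop}

We also need a comparison between boundary integrals, which is a variant of \cite[Lemma 3.2]{Zh}.

\begin{lem}\label{lem:trace}
Let $F\in\mathcal F$ and $\kappa\ge 0$, and let $F'$ minimize $P_\kappa$ among the sets of $\mathcal F$ containing $F$. Then
\[
\int_{\partial^*F'}\psi\dH\le\int_{\partial^*F}\psi\dH+\int_{F'\setminus F}|\nabla\psi|\,dx,\qquad\mbox{ for every }\psi\in\mathcal L.
\]
\end{lem}

\begin{proof}
Let $M=\sup\psi$ and $w=(M-\psi)\,1_{F'}+\psi\,1_F$. For $0<t<M$ we have $F\subset\{w>t\}\subset F'$, and so $P(\{w>t\})\ge P(F')$ by minimality. Moreover,
\[
Dw=(M-\psi)\,D1_{F'}+\psi\,D1_F-1_{F'\setminus F}\,\nabla\psi\,dx.
\]
The Coarea Formula now gives
\[
M\,P(F')\le|Dw|(\R^N)\le\int_{\partial^*F'}(M-\psi)\dH+\int_{\partial^*F}\psi\dH+\int_{F'\setminus F}|\nabla\psi|\,dx.\qedhere
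\]
\end{proof}

\section{From a set to its hull}\label{sec:3}

We fix $\eps\ge0$ and set $W(s)=s^2+2\eps s$. For $G\in\mathcal F$ and $\varphi\in\mathcal L$, we define
\[
\En(G,\varphi)=2\int_{\partial^*G}\varphi\dH-\int_G\big(|\nabla\varphi|^2+W(\varphi)\big)\,dx,\qquad\En(G)=\sup_{\varphi\in\mathcal L}\En(G,\varphi)\in[0,+\infty].
\]
Testing \eqref{free} with $\eps+\varphi$, we obtain for every Lipschitz set
\begin{equation}\label{shift}
T(\Omega)\ge2\,\eps\,P(\Omega)-\eps^2\,|\Omega|+\En(\Omega).
\end{equation}
A function $f$ on $[0,R]$ will be identified with the radial function $f(\min\{|x|,R\})$. We begin with the usual computation with interior parallels.

\begin{lem}\label{lem:web}
Let $F\in\mathcal F$ be open. Suppose that $P(F)=P(B_R)$, $r_F\le R$ and $P(F_t)\le P(B_{R-t})$ for a.\,e. $t\in(0,r_F)$. Then $\En(F)\ge\En(B_R,f)$ for every non-negative $f\in C^1([0,R])$.
\end{lem}

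\begin{proof}
The function $\varphi=f(R-d_F)$ belongs to $\mathcal L$ and equals $f(R)$ on $\partial F$. By the Coarea Formula,
\[
\En(F,\varphi)=2\,f(R)\,P(B_R)-\int_0^{r_F}\big[(f')^2+W(f)\big](R-t)\;P(F_t)\,dt.
\]
The term in square brackets is non-negative, so this is at least $\En(B_R,f)$.
\end{proof}

The following lemma is the key point of the paper.

\begin{lem}\label{lem:step}
Let $0<\kappa'<\kappa$ and $F\in\mathcal M_\kappa$. Let $F'$ minimize $P_{\kappa'}$ among the sets of $\mathcal F$ containing $F$. Then
\[
\En(F)\ge\En(F')-2\,(\kappa-\kappa')\,|F'\setminus F|.
\]
\end{lem}

\begin{proof}
We first split the functional into four terms. Let $m\in(0,1)$ be such that $W(m)+2\kappa m=1$. For $s\ge0$, we set
\[
y(s)=\min\Big\{\sqrt{W(s)+2\kappa s},\,1\Big\},\qquad\Psi(s)=2\int_{\min\{s,m\}}^my\,dt,\qquad\Theta(s)=2\int_{\min\{s,m\}}^m(1-y)\,dt.
\]
The functions $\Psi$ and $\Theta$ are Lipschitz, non-negative and non-increasing, and $\Psi(s)+\Theta(s)=2\,(m-s)_+$. For $\varphi\in\mathcal L$, we also set
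\[
Q[\varphi]=\big(|\nabla\varphi|-y(\varphi)\big)^2+\big(W(\varphi)-W(m)\big)_+\ge0.
\]
We have everywhere
\[
2\varphi=2m+2\,(\varphi-m)_+-\Psi(\varphi)-\Theta(\varphi),
\]
and almost everywhere
\[
|\nabla\varphi|^2+W(\varphi)=Q[\varphi]+|\nabla\Psi(\varphi)|+2\,|\nabla(\varphi-m)_+|+\kappa\,\Psi(\varphi)+\kappa\,\Theta(\varphi)-2\kappa m.
\]
The last identity is checked by expanding the square in $Q[\varphi]$, separately on $\{\varphi<m\}$ and on $\{\varphi\ge m\}$. Applying \eqref{coarea} to $\Psi(\varphi)$, we obtain for every $G\in\mathcal F$
\begin{equation}\label{split}
\En(G,\varphi)=2m\,P_\kappa(G)+2\,J_1(G,\varphi)-J_2(G,\varphi)-J_3(G,\varphi),
\end{equation}
where
\begin{align*}
J_1(G,\varphi)&=\int_{\partial^*G}(\varphi-m)_+\dH-\int_G|\nabla(\varphi-m)_+|\,dx,\\
J_2(G,\varphi)&=\int_0^\infty P_\kappa\big(G\cap\{\Psi(\varphi)>t\}\big)\,dt,\\
J_3(G,\varphi)&=\int_{\partial^*G}\Theta(\varphi)\dH+\int_G\big(Q[\varphi]+\kappa\,\Theta(\varphi)\big)\,dx.
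\end{align*}

Next we construct the barrier. Let $b=\eps+\kappa$, let $\ell>0$ satisfy $b\sinh\ell=1$, and set
\[
v=b\,\Big(\cosh\big((\ell-d_F)_+\big)-1\Big)\in\mathcal L.
\]
Then $W(v)+2\kappa v=v^2+2bv=b^2\sinh^2((\ell-d_F)_+)$. It follows that $0\le v\le m$, that $v=m$ outside $F$, and that $|\nabla v|=y(v)$ a.\,e. in $F$. In particular,
\begin{equation}\label{Qv}
Q[v]=0\qquad\mbox{ a.\,e. in } F.
\end{equation}

Now take any $\varphi\in\mathcal L$ and put $\widetilde\varphi=\max\{\varphi,v\}$. We compare the terms of \eqref{split} for the pairs $(F,\widetilde\varphi)$ and $(F',\varphi)$.

\vskip.2cm\noindent
\emph{The term $P_\kappa$.} Since $P_{\kappa'}(F')\le P_{\kappa'}(F)$, we have $P_\kappa(F)\ge P_\kappa(F')-(\kappa-\kappa')\,|F'\setminus F|$.

\vskip.2cm\noindent
\emph{The term $J_1$.} Since $v\le m$, we have $(\widetilde\varphi-m)_+=(\varphi-m)_+$. Lemma \ref{lem:trace} then gives $J_1(F,\widetilde\varphi)\ge J_1(F',\varphi)$.

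\vskip.2cm\noindent
\emph{The term $J_2$.} The function $\Psi(v)$ is a continuous non-decreasing function of $d_F$, which vanishes where $d_F=0$. So for $t>0$ the set $\{\Psi(v)>t\}$ is a parallel set of $F$, possibly empty. It is contained in $F\subset F'$, and it belongs to $\mathcal M_\kappa$ by Lemma \ref{lem:open}. As $\Psi(\widetilde\varphi)=\min\{\Psi(\varphi),\Psi(v)\}$, we have
\[
F\cap\{\Psi(\widetilde\varphi)>t\}=\{\Psi(v)>t\}\cap\Big(F'\cap\{\Psi(\varphi)>t\}\Big).
\]
By \eqref{cut}, we get $J_2(F,\widetilde\varphi)\le J_2(F',\varphi)$.

\vskip.2cm\noindent
\emph{The term $J_3$.} On $\partial F$ we have $\widetilde\varphi\ge m$, so $\Theta(\widetilde\varphi)=0$ there. In $F$ we have $\Theta(\widetilde\varphi)\le\Theta(\varphi)$. Moreover $Q[\widetilde\varphi]=Q[\varphi]$ a.\,e. on $\{\varphi\ge v\}$, while $Q[\widetilde\varphi]=0$ a.\,e. on $F\cap\{\varphi<v\}$ by \eqref{Qv}. All the integrands are non-negative, and thus $J_3(F,\widetilde\varphi)\le J_3(F',\varphi)$.

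\vskip.2cm
Adding the four estimates, we find $\En(F,\widetilde\varphi)\ge\En(F',\varphi)-2m\,(\kappa-\kappa')\,|F'\setminus F|$. Since $m<1$ and $\varphi$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:hull}
Let $\Omega\subset\R^N$ be a Lipschitz set and $R=\widehat R_\Omega$. Then $\En(\Omega)\ge\En(B_R,f)$ for every non-negative $f\in C^1([0,R])$.
\end{prop}

\begin{proof}
Fix $\eta>0$ and set $\kappa_j=\eta^{-1}(1+\eta)^{-j}$ for $j\ge0$. Let $E_j$ minimize $P_{\kappa_j}$ among the sets containing $\Omega$, with all the $E_j$ lying in a fixed ball. For $j\ge1$, we add the inequalities
\[
P_{\kappa_{j-1}}(E_{j-1})\le P_{\kappa_{j-1}}(E_{j-1}\cap E_j),\qquad P_{\kappa_j}(E_j)\le P_{\kappa_j}(E_{j-1}\cup E_j).
\]
By \eqref{submod}, we get $(\kappa_{j-1}-\kappa_j)\,|E_{j-1}\setminus E_j|\le0$, that is, $E_{j-1}\subset E_j$. Hence Lemma \ref{lem:step} applies with $F=E_{j-1}$ and $F'=E_j$. The minimality of $E_j$ also gives
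\[
(\kappa_{j-1}-\kappa_j)\,|E_j\setminus E_{j-1}|=\eta\,\kappa_j\,|E_j\setminus E_{j-1}|\le\eta\,\big(P(E_{j-1})-P(E_j)\big).
\]
The errors thus form a telescopic sum. Since $P(E_0)\le P(\Omega)$, we obtain
\begin{equation}\label{tele}
\En(E_0)\ge\En(E_j)-2\,\eta\,P(\Omega),\qquad\mbox{ for every } j.
\end{equation}
To pass from $E_0$ to $\Omega$, we use Lemma \ref{lem:trace} and the bound $\kappa_0\,|E_0\setminus\Omega|\le P(\Omega)$. For every $\varphi\in\mathcal L$, they give
\begin{equation}\label{first}
\En(\Omega,\varphi)-\En(E_0,\varphi)\ge\int_{E_0\setminus\Omega}\big(|\nabla\varphi|^2-2\,|\nabla\varphi|\big)\,dx\ge-|E_0\setminus\Omega|\ge-\eta\,P(\Omega).
\end{equation}

The sets $E_j$ converge in $L^1$ to their union $E$. If $\Omega\subset G\in\mathcal F$, then
\[
P(E)\le\liminf_{j\to\infty}P_{\kappa_j}(E_j)\le\lim_{j\to\infty}P_{\kappa_j}(G)=P(G).
\]
So $E$ is a hull of $\Omega$: we have $E\in\mathcal M_0$ and $P(E)=P(B_R)$. The perimeter with a continuous non-negative weight is lower semicontinuous. Hence $\En(E,\varphi)\le\liminf_j\En(E_j,\varphi)$ for every $\varphi\in\mathcal L$. By \eqref{tele} and \eqref{first}, we conclude that
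\[
\En(\Omega)\ge\En(E)-3\,\eta\,P(\Omega)\ge\En(B_R,f)-3\,\eta\,P(\Omega).
\]
The last step follows from Proposition \ref{prop:parallel} and Lemma \ref{lem:web}. It remains to let $\eta$ go to $0$.
\end{proof}

\section{Exact solutions in balls}\label{sec:4}

We first record the properties of the profiles defined in \eqref{ode}.

\begin{lem}\label{lem:h}
The functions $h_\rho(r)$ and $h_\rho'(r)$ are continuous in $(\rho,r)$. For fixed $r>0$, the map $\rho\mapsto h'_\rho(r)$ is strictly decreasing on $[0,r]$ and vanishes at $\rho=r$. For fixed $\rho$, the map $r\mapsto h'_\rho(r)/r$ is positive and strictly increasing on $(\rho,+\infty)$. Finally, $h'(r)/r\to1/N$ as $r\to0$.
\end{lem}

\begin{proof}
Problem \eqref{ode} is equivalent to $h_\rho=1+K_\rho h_\rho$, where
\[
K_\rho f(r)=\int_0^rt^{1-N}\int_{\min\{\rho,t\}}^ts^{N-1}f(s)\,ds\,dt.
\]
So $h_\rho=\sum_{n\ge0}K_\rho^n1$. The $n$-th term is continuous in $(\rho,r)$, non-increasing in $\rho$, non-decreasing in $r$, and lies between $0$ and $r^{2n}/(2n)!$. All the claims now follow from the formula
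\[
\frac{h_\rho'(r)}{r}=\int_{\rho/r}^1s^{N-1}\,h_\rho(r\,s)\,ds,\qquad\mbox{ for } r\ge\rho,\ r>0.\qedhere
\]
\end{proof}

For $0\le\rho<R$, we consider
\begin{equation}\label{u}
u(x)=\eps\,h_\rho(|x|),\qquad\mbox{ where }\eps=\frac1{h'_\rho(R)}.
\end{equation}
This function has a Lipschitz gradient on $\overline{B_R}$ and unit normal derivative on $\partial B_R$. It equals $\eps$ in $B_\rho$ and solves $\Delta u=u$ for $|x|>\rho$. Therefore
\begin{equation}\label{weak}
\int_{B_R}\big(\langle\nabla u,\nabla\psi\rangle+u\,\psi\big)\,dx=\int_{\partial B_R}\psi\dH+\eps\int_{B_\rho}\psi\,dx,\qquad\mbox{ for every }\psi\in W^{1,2}(B_R).
\end{equation}
For $\rho=0$, it is the maximizer in \eqref{free}. As in \cite[Lemma 4.1]{BGI}, we get
\[
\tau(R):=T(B_R)=P(B_R)\,\frac{h(R)}{h'(R)}.
\]

\begin{defn}\label{def:T}
Let $V=|B_R|$ and $S\ge P(B_R)$. By Lemma \ref{lem:h}, the map $\rho\mapsto|B_\rho|/h'_\rho(R)$ is an increasing homeomorphism from $[0,R)$ onto $[0,+\infty)$. We let $\rho$ be the solution of
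\begin{equation}\label{rho}
\frac{|B_\rho|}{h'_\rho(R)}=S-P(B_R),
\end{equation}
and we define
\[
\mathfrak T(V,S)=\frac{P(B_R)\,h_\rho(R)+S-P(B_R)}{h'_\rho(R)},\qquad\mathfrak T(V,S;\delta)=\delta^{-N}\,\mathfrak T(\delta^NV,\delta^{N-1}S).
\]
\end{defn}

Thus $\mathfrak T(V,S;\delta)$ is the right-hand side of \eqref{intro-main}, and it is continuous in $S$.

\begin{lem}\label{lem:T}
With $\rho$ as in \eqref{rho} and $u,\eps$ as in \eqref{u}, we have
\begin{equation}\label{Tenergy}
\mathfrak T(V,S)=\int_{B_R}\big(|\nabla u|^2+u^2\big)\,dx=2\,\eps\,S-\eps^2\,V+\En(B_R,u-\eps)
\end{equation}
and
\begin{equation}\label{Ttwo}
\frac{2\,(S-P(B_R))}{h'(R)}\le\mathfrak T(V,S)-\tau(R)\le\frac{2\,(S-P(B_R))}{h'_\rho(R)}.
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{rho} says that $\eps\,|B_\rho|=S-P(B_R)$. So the first identity is \eqref{weak} with $\psi=u$. Writing $\mathfrak T=2\,\mathfrak T-\mathfrak T$, we then find
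\[
\mathfrak T(V,S)=\left[2\int_{\partial B_R}u\dH-\int_{B_R}\big(|\nabla u|^2+u^2\big)\,dx\right]+2\,\eps\,(S-P(B_R)).
\]
This is the second identity, because $W(u-\eps)=u^2-\eps^2$. It also gives the upper bound in \eqref{Ttwo}, since the bracket is at most $\tau(R)$ by \eqref{free}.

For the lower bound, let $u_0=h(|x|)/h'(R)$. Its squared $W^{1,2}(B_R)$ norm is $\tau(R)$. We expand $\|u-u_0\|^2_{W^{1,2}(B_R)}\ge0$ and use \eqref{weak} with $\psi=u_0$. This gives
\[
\mathfrak T(V,S)\ge\tau(R)+2\,\eps\int_{B_\rho}u_0\,dx\ge\tau(R)+\frac{2\,\eps\,|B_\rho|}{h'(R)}.\qedhere
\]
\end{proof}

The next result allows us to replace the radius $\widehat R_\Omega$ by the radius of the ball with volume $|\Omega|$.

\begin{lem}[Monotonicity]\label{lem:mono}
Let $\eps,R_0>0$ satisfy $\eps\,h'(R_0)\ge1$. For $R\ge R_0$, the supremum $\En(B_R)$ is attained by $f=\eps\,(h_\rho-1)$, where $\rho\in[0,R)$ solves $\eps\,h'_\rho(R)=1$. Moreover, $R\mapsto\En(B_R)$ is strictly increasing on $[R_0,+\infty)$.
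\end{lem}

\begin{proof}
Such a $\rho$ exists by Lemma \ref{lem:h}, and $f=u-\eps$ with $u$ as in \eqref{u}. Let $\varphi\in\mathcal L$. By concavity of the functional and by \eqref{weak} with $\psi=\varphi-f$,
\[
\En(B_R,\varphi)-\En(B_R,f)\le-2\,\eps\int_{B_\rho}\varphi\,dx\le0.
\]
So $f$ is a maximizer.

Set $e(R)=\En(B_R)$. Using $f(\,\cdot\,/t)$ as a test function in $B_{tR}$, we obtain
\begin{equation}\label{envelope}
e(t\,R)\ge2\,t^{N-1}P(B_R)\,f(R)-t^{N-2}\int_{B_R}(f')^2\,dx-t^N\int_{B_R}W(f)\,dx,
\end{equation}
with equality for $t=1$. Since $0\le f'\le1$ and $0\le f\le R$, the coefficients of this polynomial in $t$ are locally bounded in $R$. Hence $e(R')\ge e(R)-C\,|R'-R|$ for all $R,R'$ in a compact subset of $[R_0,+\infty)$. In other words, $e$ is locally Lipschitz. At any point of differentiability $R>R_0$, from \eqref{envelope} we get
\[
R\,e'(R)=2\,(N-1)\,P(B_R)\,f(R)-\int_{B_R}\big((N-2)\,(f')^2+N\,W(f)\big)\,dx.
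\]
The function $Z=W(f)-(f')^2$ vanishes on $[0,\rho]$. By \eqref{ode}, it satisfies
\[
Z'=2\,(N-1)\,\frac{(f')^2}{r},\qquad(r^NZ)'=r^{N-1}\big((N-2)\,(f')^2+N\,W(f)\big).
\]
Since $f'(R)=1$, we conclude that
\[
e'(R)=P(B_R)\left[2\,(N-1)\,\frac{f(R)}R-Z(R)\right]=2\,(N-1)\,P(B_R)\int_\rho^Rf'(r)\left(\frac{f'(R)}R-\frac{f'(r)}r\right)dr.
\]
This is positive by Lemma \ref{lem:h}.
\end{proof}

We end this section with the derivative of $\tau$.

\begin{lem}\label{lem:tau}
The function
\[
g(r)=2\,(N-1)\,\big(h(r)-1\big)\,\frac{h'(r)}r+h'(r)^2-h(r)^2
\]
increases strictly from $-1$ to $+\infty$ on $(0,+\infty)$. We call $\Lambda_N$ its only zero. We have
\begin{equation}\label{tauprime}
\tau'(r)=\frac2{h'(r)}\,\frac d{dr}P(B_r)+\frac{P(B_r)}{h'(r)^2}\,g(r)>0.
\end{equation}
Moreover, there is $\gamma_N>0$ such that $r\,\tau'(r)\ge\gamma_N\,\tau(r)$ for $r\ge1/2$.
\end{lem}

\begin{proof}
By \eqref{ode}, we have $g'=2\,(N-1)\,(h-1)\,(h'/r)'$. The first claim follows, since $g(0^+)=-1$ and $h'/r$ increases strictly to $+\infty$. Again by \eqref{ode},
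\begin{equation}\label{tauprime2}
\tau'(r)=P(B_r)\left[1+2\,\frac{N-1}r\,\frac h{h'}-\left(\frac h{h'}\right)^2\right]=\frac{P(B_r)}{(h')^2}\left[g+2\,(N-1)\,\frac{h'}r\right].
\end{equation}
This is the identity in \eqref{tauprime}. The last bracket is positive, because $g>-1$ and $h'/r>1/N$. Finally, the expansion of Bessel functions at infinity \cite[\S10.40]{NIST} gives
\[
\frac{h(r)}{h'(r)}=\frac{I_{N/2-1}(r)}{I_{N/2}(r)}=1+\frac{N-1}{2r}+O(r^{-2}).
\]
By \eqref{tauprime2}, the positive continuous function $r\,\tau'/\tau$ thus tends to $N-1$ at infinity.
\end{proof}

\section{Geometric estimates}\label{sec:5}

\subsection{Prescribed volume and perimeter}
We can now prove the main result.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $\delta>0$. Every Lipschitz set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{main}
T(\Omega;\delta)\ge\mathfrak T\big(|\Omega|,P(\Omega);\delta\big),
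\end{equation}
with equality if and only if $\Omega$ is a ball. The estimate is optimal for all values of the volume and of the perimeter: if $V=|B_R|$ and $S\ge P(B_R)$, then
\begin{equation}\label{optimal}
\inf\big\{T(\Omega;\delta)\,:\,|\Omega|=V,\ P(\Omega)=S\big\}=\mathfrak T(V,S;\delta),
\end{equation}
even if the infimum is restricted to smooth connected sets.
\end{thm}

\begin{proof}
Let $|\Omega|=V=|B_R|$ and $P(\Omega)=S$, and take $\rho,u,\eps$ as in Lemma \ref{lem:T}. We have $\eps\,h'(R)\ge\eps\,h_\rho'(R)=1$, so Lemma \ref{lem:mono} applies with $R_0=R$. By \eqref{iso}, $\widehat R_\Omega\ge R$. In particular, $\En(B_{\widehat R_\Omega})$ is attained by a radial $C^1$ function. Proposition \ref{prop:hull} and Lemma \ref{lem:mono} give
\[
\En(\Omega)\ge\En\big(B_{\widehat R_\Omega}\big)\ge\En(B_R)=\En(B_R,u-\eps).
\]
Together with \eqref{shift} and \eqref{Tenergy}, this proves \eqref{main}. If $\Omega$ is not a ball, then $\widehat R_\Omega>R$ and the second inequality above is strict. If $\Omega$ is a ball, then $\rho=0$ and both sides of \eqref{main} equal $\tau(R)$.

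\vskip.2cm\noindent
We turn to \eqref{optimal}, where we may assume $S>P(B_R)$. Fix $S'>S$, and let now $\rho,u,\eps$ be associated with the pair $(V,S')$. Thus $\eps\,|B_\rho|=S'-P(B_R)$.

For $n\ge1$, by Vitali's Covering Theorem we choose finitely many disjoint balls $B_{s_i}(x_i)\subset B_\rho$, with $s_i\le1/n$, which cover $B_\rho$ up to a set of measure at most $1/n$. For $\lambda\in(0,1]$, let $a_i\in(0,\lambda s_i)$ be the only solution of
\begin{equation}\label{holes}
N\,a_i^{N-1}=\eps\,\big((\lambda s_i)^N-a_i^N\big).
\end{equation}
It depends continuously on $\lambda$. We set
\[
\Omega_{n,\lambda}=B_R\setminus\bigcup_i\overline{B_{a_i}(x_i)},\qquad C_i=B_{\lambda s_i}(x_i)\setminus\overline{B_{a_i}(x_i)}.
\]
The set $\Omega_{n,\lambda}$ is smooth and connected. Condition \eqref{holes} means that $P(B_{a_i})=\eps\,|C_i|$. So the holes have total perimeter at most $S'$ and total volume at most $S'/n$. It also follows that $P(\Omega_{n,1})\to S'$ as $n\to\infty$.

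We bound $T(\Omega_{n,\lambda})$ from above by duality, as in \cite[Lemma 2.5]{BGI}. Define
\[
\phi(x)=\frac\eps N\left(1-\frac{(\lambda s_i)^N}{|x-x_i|^N}\right)(x-x_i)\quad\mbox{ in } C_i,\qquad\phi=\nabla u\quad\mbox{ in the rest of }\Omega_{n,\lambda}.
\]
Since $\nabla u=0$ in $\overline{B_\rho}$, this field is Lipschitz on $\overline{\Omega_{n,\lambda}}$. By \eqref{holes}, its outer normal component is $1$ on the whole boundary. Its divergence equals $\eps$ in each $C_i$, and so $0\le\mathrm{div}\,\phi\le u$ almost everywhere. In $C_i$ we have $|\phi|\le(a_i/|x-x_i|)^{N-1}\le1$, whence
\[
\sum_i\int_{C_i}|\phi|^2\,dx\le\sum_is_i\,P(B_{a_i})\le\frac{S'}n.
\]
For $\varphi\in W^{1,2}(\Omega_{n,\lambda})$, the Divergence Theorem gives
\[
\int_{\partial\Omega_{n,\lambda}}\varphi\dH=\int_{\Omega_{n,\lambda}}\big(\langle\phi,\nabla\varphi\rangle+\varphi\,\mathrm{div}\,\phi\big)\,dx.
\]
By the Cauchy--Schwarz inequality and \eqref{Tenergy}, we get for every $\lambda\in(0,1]$
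\[
T(\Omega_{n,\lambda})\le\int_{\Omega_{n,\lambda}}\big(|\phi|^2+(\mathrm{div}\,\phi)^2\big)\,dx\le\mathfrak T(V,S')+\frac{S'}n.
\]

It remains to match the constraints. The ratio $P(\Omega_{n,\lambda})^N/|\Omega_{n,\lambda}|^{N-1}$ is continuous in $\lambda$. It is less than $S^N/V^{N-1}$ for small $\lambda$. If $n$ is large, it is greater than $S^N/V^{N-1}$ for $\lambda=1$. So it equals this value for some $\lambda_n$. Let $t_n=(V/|\Omega_{n,\lambda_n}|)^{1/N}$, so that $t_n\ge1$ and $t_n\to1$. The set $t_n\,\Omega_{n,\lambda_n}$ has volume $V$ and perimeter $S$. Since $T$ is non-increasing in $\delta$, by \eqref{scaling} we have
\[
T(t_n\,\Omega_{n,\lambda_n})\le t_n^N\,T(\Omega_{n,\lambda_n})\le t_n^N\left(\mathfrak T(V,S')+\frac{S'}n\right).
\]
We conclude by letting first $n\to\infty$ and then $S'\searrow S$.
\end{proof}

\begin{rem}
Taking $\psi=1$ in \eqref{weak}, we see that the function $u$ of Lemma \ref{lem:T} has integral $S$. By \eqref{Tenergy} and the Cauchy--Schwarz inequality, $\mathfrak T(V,S;\delta)>S^2/(\delta^2V)$. So \eqref{main} is always strictly better than the bound given by constant test functions.
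\end{rem}

\subsection{Prescribed volume}

\begin{cor}[Saint-Venant inequality]\label{cor:SV}
Let $\delta>0$ and let $\Omega\subset\R^N$ be a Lipschitz set with $|\Omega|=|B_R|$. Then
\begin{equation}\label{SV}
T(\Omega;\delta)\ge T(B_R;\delta)+\frac2{\delta\,h'(\delta R)}\,\big(P(\Omega)-P(B_R)\big).
\end{equation}
For every $\delta$ and $R$, the constant in the last term is the largest possible. In particular, $T(\Omega;\delta)\ge T(B_R;\delta)$, with equality only for balls.
\end{cor}

\begin{proof}
The inequality follows from \eqref{main} and the lower bound in \eqref{Ttwo}. The optimality of the constant follows from \eqref{optimal} and the upper bound in \eqref{Ttwo}, because $\rho\to0$ as $S\searrow P(B_R)$.
\end{proof}

The constant in \eqref{SV} is exponentially small for large $\delta R$. By contrast, the distance from balls is controlled uniformly in $\delta$. We measure it by the \emph{Fraenkel asymmetry}
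\[
\mathcal A(G)=\min\left\{\frac{|G\,\Delta\,B|}{|G|}\,:\,B\mbox{ ball},\ |B|=|G|\right\}\le2.
\]
We will use the quantitative isoperimetric inequality of \cite{FMP}: if $G\in\mathcal F$ has positive measure and $G^*$ is a ball with the same volume, then $\mathcal A(G)^2\le C_N\,(P(G)/P(G^*)-1)$. We first need a bound in terms of the hull.

\begin{lem}\label{lem:hullbounds}
Let $\delta>0$, let $\Omega\subset\R^N$ be a Lipschitz set and $R=\widehat R_\Omega$. Then
\begin{equation}\label{hull1}
T(\Omega;\delta)\ge T(B_R;\delta)+\frac{|B_R|-|\Omega|}{h'(\delta R)^2}
\end{equation}
and
\begin{equation}\label{hull2}
T(\Omega;\delta)>\frac{P(B_R)}{\delta\,\tanh\big(\delta\,|\Omega|/P(B_R)\big)}.
\end{equation}
\end{lem}

\begin{proof}
Let $f\in C^1([0,R])$ be positive and let $\eps=\min f$. We apply Proposition \ref{prop:hull} to $f-\eps$. By \eqref{shift} and the inequality $P(\Omega)\ge P(B_R)$, we get
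\begin{equation}\label{general}
T(\Omega)\ge2\,P(B_R)\,f(R)-\int_{B_R}\big((f')^2+f^2\big)\,dx+\eps^2\,\big(|B_R|-|\Omega|\big).
\end{equation}
The choice $f=h/h'(R)$ gives \eqref{hull1}. For \eqref{hull2}, we take
\[
f=\frac{\cosh\xi}{\sinh L},\qquad\mbox{ where }\quad\xi(r)=\frac{\big(|B_r|-|B_R|+|\Omega|\big)_+}{P(B_R)},\quad L=\xi(R)=\frac{|\Omega|}{P(B_R)}.
\]
The set $\{\xi=0\}$ has measure $|B_R|-|\Omega|$, so its contribution to the integral cancels the last term in \eqref{general}. Where $\xi>0$, we have $\xi'(r)=P(B_r)/P(B_R)<1$ for $r<R$. Using $\xi$ as variable of integration, we find
\[
T(\Omega)>\frac{2\,P(B_R)}{\tanh L}-\frac{P(B_R)}{\sinh^2L}\int_0^L\big(\sinh^2\xi+\cosh^2\xi\big)\,d\xi=\frac{P(B_R)}{\tanh L}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:stab}
There is $c_N>0$, depending only on $N$, such that for every $\delta>0$ and every Lipschitz set $\Omega\subset\R^N$ with $|\Omega|=|B_R|$ we have
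\[
T(\Omega;\delta)\ge\big(1+c_N\,\mathcal A(\Omega)^2\big)\,T(B_R;\delta).
\]
The exponent $2$ cannot be lowered, even for fixed $\delta$ and $R$.
\end{thm}

\begin{proof}
In this proof, $c$ and $C$ denote positive dimensional constants. Let $\widehat R=\widehat R_\Omega$ and $t=\widehat R/R\ge1$. A hull $E$ of $\Omega$ satisfies $|\Omega|\le|E|\le t^N|\Omega|$ and $P(E)=t^{N-1}P(B_R)$. Hence $\mathcal A(E)^2\le C\,(t^{N-1}-1)$. We compare $\Omega$ with a ball of radius $R$ which is concentric with an optimal ball for $\mathcal A(E)$. The triangle inequality gives $\mathcal A(\Omega)\le2\,(t^N-1)+t^N\mathcal A(E)$. Since also $\mathcal A(\Omega)\le2$, we obtain
\[
\mathcal A(\Omega)^2\le C\,\min\{t-1,1\}.
\]
So it is enough to prove that $T(\Omega)/\tau(R)\ge1+c\,\min\{t-1,1\}$.

If $\widehat R\ge1$, then \eqref{hull1} and Lemma \ref{lem:tau} give
\[
\frac{T(\Omega)}{\tau(R)}\ge\frac{\tau(\widehat R)}{\tau(\max\{R,\widehat R/2\})}\ge\big(\min\{t,2\}\big)^{\gamma_N}.
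\]
If $\widehat R\le1$, then \eqref{hull1} and the monotonicity of $\tau$, $h$ and $h'/r$ give
\[
\frac{T(\Omega)}{\tau(R)}\ge\frac{T(\Omega)}{\tau(\widehat R)}\ge1+\frac{\widehat R\,(1-t^{-N})}{N\,h(\widehat R)\,h'(\widehat R)}\ge1+\frac{1-t^{-N}}{N\,h(1)\,h'(1)}.
\]
In both cases the claim follows.

For the last statement, consider the ellipsoids $\Omega^s=\mathrm{diag}(e^s,e^{-s},1,\dots,1)\,B_R$. Their asymmetry is of order $|s|$ for small $s$. After pulling \eqref{free} back to $B_R$, both the linear term and the coercive quadratic term depend smoothly on $s$. So $s\mapsto T(\Omega^s)$ is smooth. It is also even, and hence $T(\Omega^s)=T(B_R)+O(s^2)$.
\end{proof}

\subsection{Prescribed perimeter}
Recall the number $\Lambda_N$ from Lemma \ref{lem:tau}. Numerically, $\Lambda_2\approx2.4$ and $\Lambda_3\approx2.7$.

\begin{thm}\label{thm:per}
Let $\delta,R>0$. The infimum of $T(\Omega;\delta)$ among Lipschitz sets with $P(\Omega)=P(B_R)$ equals
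\[
\inf_{0<r\le R}\mathfrak T\big(|B_r|,P(B_R);\delta\big).
\]
If $\delta R\le\Lambda_N$, it is attained by balls and only by them. If $\delta R>\Lambda_N$, it is strictly less than $T(B_R;\delta)$ and it is not attained.
\end{thm}

\begin{proof}
The formula follows from \eqref{optimal}. Suppose that $R\le\Lambda_N$, and let $\Omega$ be an admissible set which is not a ball. Then $|\Omega|=|B_r|$ with $r<R$. We have $g\le0$ on $[r,R]$, and $h'$ is strictly increasing. So \eqref{tauprime} and \eqref{SV} give
\[
\tau(R)<\tau(r)+\frac2{h'(r)}\,\big(P(B_R)-P(B_r)\big)\le T(\Omega).
\]

Suppose now that $R>\Lambda_N$. For $r<R$, let $\rho(r)$ be the radius associated with the pair $(|B_r|,P(B_R))$ in Definition \ref{def:T}. Then $|B_{\rho(r)}|\le h'(R)\,(P(B_R)-P(B_r))$. Hence, as $r\nearrow R$, we have $\rho(r)\to0$ and $h'_{\rho(r)}(r)\to h'(R)$. By \eqref{Ttwo} and \eqref{tauprime},
\[
\mathfrak T\big(|B_r|,P(B_R)\big)\le\tau(r)+\frac{2\,(P(B_R)-P(B_r))}{h'_{\rho(r)}(r)}=\tau(R)-\frac{P(B_R)\,g(R)}{h'(R)^2}\,(R-r)+o(R-r).
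\]
Since $g(R)>0$, the infimum is less than $\tau(R)$ and balls are not minimizers. No other set can be a minimizer, because for such a set \eqref{main} is strict, while \eqref{optimal} holds.
\end{proof}

\subsection{Planar simply connected sets and convex sets}
In the two classes considered in \cite{BGI}, Lemma \ref{lem:hullbounds} holds with the full perimeter. Here the classical method of interior parallels is enough, compare \cite{PW,AFK} for the plane and \cite{BFNT,Ci} for convex sets.

\begin{prop}\label{prop:special}
Let $\Omega\subset\R^N$ be a Lipschitz set. Suppose that $\Omega$ is convex, or that $N=2$ and $\Omega$ is connected and simply connected. Then \eqref{hull1} and \eqref{hull2} hold for every $\delta>0$, with $R$ given by $P(B_R)=P(\Omega)$.
\end{prop}

\begin{proof}
A convex set is a hull of itself, so in this case $R=\widehat R_\Omega$. In the planar case, a theorem of Sz.-Nagy \cite{SN} states that $P(\Omega_t)\le P(\Omega)-2\pi t$ for a.\,e. $t\in(0,r_\Omega)$, see also \cite[Section 3]{BBP}. So Lemma \ref{lem:web} applies to $\Omega$ itself, and it replaces Proposition \ref{prop:hull} in the proof of Lemma \ref{lem:hullbounds}.
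\end{proof}

\begin{rem}\label{rem:compare}
For a convex set we have $|\Omega|\le r_\Omega\,P(\Omega)$, so \eqref{hull2} implies \eqref{old-convex}. As for \eqref{old-plane}, the length $\dot{\mathcal R}_\Omega$ is the infimum of the quadratic mean of $|\Phi'|$ on the unit circle, among conformal maps $\Phi$ from the unit disk onto $\Omega$. The ordinary mean of $|\Phi'|$ is $R=P(\Omega)/(2\pi)$, and thus $\dot{\mathcal R}_\Omega\ge R$. By \eqref{scaling}, the right-hand side of \eqref{old-plane} equals
\[
R^2\,T(B_1;\delta\,\dot{\mathcal R}_\Omega)\le R^2\,T(B_1;\delta R)=T(B_R;\delta).
\]
So \eqref{hull1} implies \eqref{old-plane}.
\end{rem}

\appendix

\section{Parallel sets of a hull}

We prove Proposition \ref{prop:parallel}. As in \cite[Appendix A]{BDF}, the tool is the extended Minkowski inequality of Agostiniani, Fogagnolo and Mazzieri \cite[Theorem 1.1]{AFM}. If $U\subset\R^N$ is a non-empty open bounded set with smooth boundary and $H$ is the sum of its principal curvatures, then
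\begin{equation}\label{minkowski}
\int_{\partial U}|H|\dH\ge\beta_N\,\widehat P(U)^\frac{N-2}{N-1},\qquad\mbox{ where }\beta_N=(N-1)\,(N\omega_N)^\frac1{N-1}.
\end{equation}
This is proved in \cite{AFM} for $N\ge3$. For $N=2$, it says that the total absolute curvature is at least $2\pi$.

\begin{proof}[Proof of Proposition \ref{prop:parallel}]
Write $d=d_F$ and $p(t)=P(F_t)$. By Lemma \ref{lem:open} each $F_t$ is in $\mathcal M_0$, so $p$ is positive and non-increasing on $[0,r_F)$.

Let $\psi\in C^\infty_0(F)$ be non-negative and let $s>0$. Then $\{d+s\psi>t\}\supset F_t$, and the Coarea Formula gives $\int_F|\nabla d+s\nabla\psi|\,dx\ge\int_F|\nabla d|\,dx$. Differentiating at $s=0$, we find that $\Delta d\le0$ in $F$, in the sense of distributions.

The function $d^2-|x|^2$ is concave, so $d$ is locally semiconcave in $F$. Its Hessian in $F$ is therefore a measure, of the form $D^2d=A\,dx+\Sigma$, with $A\in L^1_{\rm loc}(F)$ and $\Sigma$ singular and negative semidefinite. Since $\Delta d\le0$, we have $\mathrm{tr}\,A\le0$. The matrix $A$ is a.\,e. the approximate differential of $\nabla d$, see \cite[Theorem 3.83]{AFP}. As $|\nabla d|=1$, it follows that $A\,\nabla d=0$ a.\,e. in $F$.

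Let $d_\sigma,A_\sigma,\Sigma_\sigma$ be the convolutions with a standard mollifier supported in $B_\sigma$, so that $|d_\sigma-d|\le\sigma$. Set $n_\sigma=\nabla d_\sigma/|\nabla d_\sigma|$ where $\nabla d_\sigma\ne0$, and $n_\sigma=0$ elsewhere. Fix a non-negative $\zeta\in C^\infty_0((0,r_F))$. For small $\sigma$, the function $\zeta(d_\sigma)$ is supported in a fixed compact set $K\subset F$. On $K$ we have $\mathrm{tr}\,A_\sigma\le0$, $\Sigma_\sigma\le0$ and $\Delta d_\sigma\le0$. Hence, at the non-critical points in $K$, the mean curvature $H_\sigma$ of the level sets of $d_\sigma$ satisfies
\[
|H_\sigma|\,|\nabla d_\sigma|=\big|\Delta d_\sigma-\langle D^2d_\sigma\,n_\sigma,n_\sigma\rangle\big|\le-\mathrm{tr}\,A_\sigma+|A_\sigma n_\sigma|-\mathrm{tr}\,\Sigma_\sigma=-\Delta d_\sigma+|A_\sigma n_\sigma|.
\]
By Sard's Theorem, for a.\,e. $t$ in the support of $\zeta$ the set $\{d_\sigma>t\}$ is smooth and bounded, with boundary $\{d_\sigma=t\}$. It contains the non-empty set $F_{t+\sigma}\in\mathcal M_0$, so $\widehat P(\{d_\sigma>t\})\ge p(t+\sigma)$. By \eqref{minkowski}, the Coarea Formula and an integration by parts,
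\[
\beta_N\int_0^{r_F}\zeta(t)\,p(t+\sigma)^\frac{N-2}{N-1}\,dt\le\int_K\zeta'(d_\sigma)\,|\nabla d_\sigma|^2\,dx+\|\zeta\|_{L^\infty}\int_K|A_\sigma n_\sigma|\,dx.
\]
As $\sigma\to0$, we have $A_\sigma\to A$ in $L^1(K)$, while $\nabla d_\sigma$ and $n_\sigma$ are bounded and converge to $\nabla d$ a.\,e. in $K$. So the last integral tends to $\int_K|A\,\nabla d|\,dx=0$, and we obtain
\[
\beta_N\int_0^{r_F}\zeta\,p^\frac{N-2}{N-1}\,dt\le\int_F\zeta'(d)\,dx=\int_0^{r_F}\zeta'\,p\,dt.
\]
Thus $-p'\ge\beta_N\,p^{(N-2)/(N-1)}$ in the sense of measures. Taking absolutely continuous parts, the same holds a.\,e. for the pointwise derivative.

Define $\varrho(t)>0$ by $P(B_{\varrho(t)})=p(t)$. Then $\varrho$ is non-increasing, $\varrho(0)=R$ and $\varrho'\le-1$ almost everywhere. It follows that $0<\varrho(t)\le R-t$ for $0<t<r_F$, which proves both claims.
\end{proof}

\end{document}
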